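\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\0}{\mathbf o}
\newcommand{\ac}{\alpha_{\mathsf c}}
\newcommand{\as}{\alpha_{\#}}
\newcommand{\tac}{\widetilde\alpha_{\mathsf c}}

\title{A short proof that the discrete and metric graph\\
loop soup thresholds differ on $\Z^d$, $d\ge5$, and $\T_d$, $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Betz, Drewitz, Klippel and M\"onch showed that on $\Z^d$, $d\ge5$, and on
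regular trees, the random walk loop soup has finite susceptibility beyond the
metric graph threshold $1/2$, and that on trees it is sensitive to every
Bernoulli enhancement. Their lattice proof is computer-assisted. We give a
short proof of the full theorem by hand. On $\Z^d$, one integration by parts and
a telescoping sum show that the susceptibility threshold is at least $d/9$. On
trees, the gap follows from a geometric series, and sensitivity from a union
bound and a branching process. We also recover their results on general Poisson
zoos.
\end{abstract}

\section{Introduction}\label{sec:intro}

The clusters of a Poisson ensemble of random walk loops form a basic example of
percolation with long-range dependence \cite{LJL,CS}. The model has a
counterpart on the metric graph, where edges become intervals and the walk
becomes Brownian motion \cite{Lupu}. The metric graph soup has more connections,
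and on transient transitive graphs its critical intensity is $1/2$
\cite{Lupu,DPR,CDL}. One would like to know when the discrete soup needs a
strictly larger intensity to percolate.

For $\Z^d$ with $d$ large, the asymptotics of Chang and Sapozhnikov
\cite[Theorem~1.7]{CS} show that it does. Betz, Drewitz, Klippel and M\"onch
\cite{BDKM} proved the same for all $d\ge5$, and for all regular trees $\T_d$
of degree $d\ge3$. They showed that even the threshold for finite expected
cluster size exceeds $1/2$. On trees they showed moreover that any positive
density of independent extra edges lowers the critical intensity. The purpose of
this article is to give a simpler proof of their theorem, which is
Theorem~\ref{thm:main} below.

The lattice proof in \cite{BDKM} expresses a branching mean through the Green
function and reduces the problem to $d=5$ by means of Bessel functions. It then
sums $307$ terms of a series by computer, and bounds the remainder with an
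estimate of Ball and Sterbenz \cite{BS}. We replace all of these steps by the
inequality
\[
(n+1+d)\,p_{n+2}\le(n+1)\,p_n,\qquad n\text{ even},
\]
for the return probabilities of simple random walk on $\Z^d$. It is proved by
one integration by parts, and it makes the relevant series telescope. The only
return probability we evaluate is $p_2=1/(2d)$.

On trees, \cite{BDKM} derives the gap from sensitivity, from the equality of the
percolation and susceptibility thresholds, and from a Bernoulli field built out
of Brownian excursions. We obtain it directly from the first moment criterion
that we use on $\Z^d$. For sensitivity itself we keep the branching exploration
of \cite{BDKM} and shorten its inputs. In particular, we need no differential
inequality, Russo formula or BK inequality. As in \cite{BDKM}, the value of the
metric graph threshold is quoted from \cite{CDL}.

Section~\ref{sec:models} defines Poisson zoos and states the results about them.
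Section~\ref{sec:loops} contains the loop soup theorem and its proof.
Section~\ref{sec:zoos} proves the statements about zoos, independently of
Section~\ref{sec:loops}. Subsection~\ref{sec:rest} treats the remaining theorem
of \cite{BDKM} and is not needed for Theorem~\ref{thm:main}.

\section{Models and results}\label{sec:models}

We use the framework of \cite{BDKM}; see also \cite{RR,PR}. Let $G=(V,E)$ be an
infinite, connected, vertex-transitive graph of finite degree $\Delta$, and fix
$\0\in V$. An \emph{animal} is a finite connected subgraph $A$ of $G$. The
expressions $|A|$, $x\in A$, $A\subseteq S$ and ``$A$ meets $S$'' refer to its
vertex set. Let $\mu$ assign a weight $\mu(A)\in[0,\infty)$ to each animal,
invariantly under all automorphisms of $G$.

The \emph{Poisson zoo} at level $\alpha\ge0$ consists of independent Poisson
variables $N_A$ with means $\alpha\mu(A)$. An animal is \emph{present} if
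$N_A\ge1$. An edge is \emph{occupied} if it belongs to a present animal, and
\emph{vacant} otherwise. We write $x\leftrightarrow y$ if $x=y$ or an occupied
path joins $x$ to $y$, and set $C(x):=\{y:x\leftrightarrow y\}$. The
susceptibility is $\chi(\alpha):=\E_\alpha|C(\0)|$, and the two thresholds are
\[
\ac:=\sup\{\alpha\ge0:\P_\alpha(|C(\0)|=\infty)=0\},\qquad
\as:=\sup\{\alpha\ge0:\chi(\alpha)<\infty\}.
\]
Clearly $\as\le\ac$. The sum of independent zoos at levels $\alpha$ and
$\varepsilon$ is a zoo at level $\alpha+\varepsilon$, so clusters increase
stochastically with the level.

Our estimates involve the constant
\begin{equation}\label{eq:K}
K:=\sum_{A\ni\0}(|A|-1)\,\mu(A)=\sum_{v\ne\0}\ \sum_{A\ni\0,v}\mu(A).
\end{equation}
It is at most the overlap constant $C_*:=\sum_{A\ni\0}|A|\mu(A)$, which is
assumed finite in \cite{BDKM}. The non-degeneracy assumption made there is
equivalent to $K>0$.

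The \emph{random walk loop soup} is the following zoo. Give each closed
nearest-neighbor walk $(\omega_0,\dots,\omega_n=\omega_0)$ with $n\ge2$ the weight
\begin{equation}\label{eq:weight}
\frac1n\,\Delta^{-n},
\end{equation}
and let $\mu(A)$ be the total weight of the closed walks whose vertices and edges
are exactly those of $A$. This agrees with the continuous-time definition in
\cite{BDKM}, since integrating out the duration there gives
$\int_0^\infty t^{-1}e^{-\Delta t}\,\frac{t^n}{n!}\,\mathrm dt=\frac1n\Delta^{-n}$.

\begin{theorem}\label{thm:sharp}
Consider a Poisson zoo on $\T_d$, $d\ge3$.
\begin{enumerate}
\item The thresholds $\ac$ and $\as$ are equal.
\item If $\sum_{A\ni\0}\mu(A)e^{\theta|A|}<\infty$ for some $\theta>0$, then for
every $\alpha<\ac$ there are $z,t>0$ such that
$\P_\alpha(|C(\0)|\ge n)\le ze^{-tn}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

For $\delta\in(0,1]$, the \emph{$\delta$-enhanced zoo} is the union of the
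occupied edges and an independent Bernoulli bond percolation with parameter
$\delta$. We say that a model \emph{percolates} if the cluster of $\0$ is
infinite with positive probability. Following \cite{BDKM}, a zoo with
$0<\ac<\infty$ is \emph{infinitesimally sensitive} if, for each
$\delta\in(0,1]$, the $\delta$-enhanced zoo percolates at some level
$\alpha<\ac$.

\begin{theorem}\label{thm:sens}
Consider a Poisson zoo on $\T_d$, $d\ge3$, with $0<K<\infty$. Then
$0<\as\le\ac<\infty$, and the $\delta$-enhanced zoo percolates at every level
$\alpha>\as-\delta/(dK)$. In particular, the zoo is infinitesimally sensitive.
\end{theorem}

\begin{remark}
Under the assumption $C_*<\infty$, and without the explicit shift
$\delta/(dK)$, both theorems are due to \cite{BDKM}. For the loop soup,
Theorem~\ref{thm:sharp}~a) was first proved by Makowiec and Sapozhnikov
\cite{MS}. Zoos with infinite overlap on nonamenable free products were shown to
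percolate at every positive level by Pete and Rokob \cite{PR}.
\end{remark}

\section{Loop soups on discrete and metric graphs}\label{sec:loops}

The metric graph of $G$ has an interval of length $1/2$ in place of each edge.
Its loop soup at level $\alpha$ is the Poisson process whose intensity is
$\alpha$ times the Brownian loop measure; see \cite{Lupu,CDL}. Let $\tac$ be the
supremum of the levels at which the cluster of $\0$ in this soup is almost surely
bounded. We quote two published facts, the second of which is used only on trees.
\begin{itemize}
\item If $G$ is transient and vertex-transitive, then $\tac=1/2$. This is
\cite[Theorem~1 and Proposition~3]{CDL}, where the lower bound comes from
\cite{Lupu,DPR}. It applies to $\Z^d$ and $\T_d$ for $d\ge3$.
\item If $G$ is transient, $g$ is the Green function of discrete-time simple
random walk, and $F\subset V$ is finite, then the closed walks meeting $F$ have
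total weight $\log\det(g|_{F\times F})$. This is Le Jan's formula
\cite[Proposition~18]{LJ}, in the form of \cite[Lemma~2.5]{CS}. By
inclusion--exclusion, on a transitive graph it gives
\begin{equation}\label{eq:twopoint}
\sum_{A\ni\0,v}\mu(A)=-\log\Big(1-\frac{g(\0,v)^2}{g(\0,\0)^2}\Big),
\qquad v\ne\0.
\end{equation}
\end{itemize}

The following is the loop soup theorem of \cite[Section~3]{BDKM}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For the random walk loop soup on $\Z^d$, $d\ge5$,
\begin{equation}\label{eq:strict}
\tfrac12=\tac<\as\le\ac .
\end{equation}
\item The random walk loop soup on $\T_d$, $d\ge3$, satisfies \eqref{eq:strict}
and is infinitesimally sensitive.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item On $\Z^3$ and $\Z^4$ one has $\as=0$ \cite[Theorem~1.4]{CS}, so
\eqref{eq:strict} fails. Our method does not decide whether $\ac>1/2$ there.
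\item On $\T_d$, the gap can also be read off from the equation for $\ac$ in
\cite[Theorem~1.1]{MS}, which is obtained by renewal theory and complex analysis.
\item Integration by parts on the torus is an established tool for lattice Hardy
and Rellich inequalities \cite{Gupta,HY}. The relations \eqref{eq:symbol} below
appear in that context in \cite[(3.2)]{HY}. Here we apply them to return
probabilities.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:return}
Let $p_n$ be the probability that simple random walk on $\Z^d$ is at its starting
point after $n$ steps. Then, for even $n\ge0$,
\begin{equation}\label{eq:ratio}
(n+1+d)\,p_{n+2}\le(n+1)\,p_n .
\end{equation}
Consequently, $\sum_{n\ge2}(n+1)p_n\le 9/d$ whenever $d\ge5$.
\end{lemma}

\begin{proof}
Put $\varphi(k):=\frac1d\sum_{j=1}^d\cos k_j$, and let $\langle\,\cdot\,\rangle$
denote the average over the torus $(\mathbb R/2\pi\Z)^d$. Fourier inversion gives
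$p_n=\langle\varphi^n\rangle$. By differentiation and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:symbol}
\nabla^2\varphi=-\varphi,\qquad
d\,|\nabla\varphi|^2=1-\frac1d\sum_{j=1}^d\cos^2k_j\le1-\varphi^2 .
\end{equation}
For even $n$ we have $\varphi^n\ge0$, so integration by parts yields
\[
p_{n+2}=-\langle\varphi^{n+1}\nabla^2\varphi\rangle
=(n+1)\langle\varphi^n|\nabla\varphi|^2\rangle
\le\frac{n+1}d\,(p_n-p_{n+2}).
\]
This is \eqref{eq:ratio}. Now let $d\ge5$ and $u_n:=(n+1)(n+4)p_n$. Since
$n+6\le n+1+d$, for even $n$ we get
\[
u_{n+2}=(n+3)(n+6)p_{n+2}\le(n+3)(n+1)p_n=u_n-(n+1)p_n .
\]
Sum over even $n\ge2$. As $u_n\ge0$, and $p_n=0$ for odd $n$, we obtain
$\sum_{n\ge2}(n+1)p_n\le u_2=18p_2=9/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two-step loops show that $K>0$. A union bound over chains of animals gives
$\as\ge1/K$; this is the case $\alpha=0$ of Lemma~\ref{lem:sprinkle}. Since
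$\tac=1/2$, \eqref{eq:strict} will follow from $K<2$.

\emph{Part a).} For each $i\in\{0,\dots,n-1\}$, the closed $n$-step walks with
$\omega_i=\0$ have total weight $p_n/n$ by \eqref{eq:weight}. Hence the closed
$n$-step walks that visit $\0$ have total weight at most $p_n$. Each of them
visits at most $n-1$ other vertices. By Lemma~\ref{lem:return},
\begin{equation}\label{eq:Kbound}
K\le\sum_{n\ge2}(n-1)p_n\le\frac9d<2 .
\end{equation}

\emph{Part b).} For $n\ge1$ there are $d(d-1)^{n-1}$ vertices $v$ at distance $n$
from $\0$. For each of them, $g(\0,v)/g(\0,\0)$ is the probability that the walk
from $\0$ ever hits $v$, which is $(d-1)^{-n}$ by the gambler's ruin formula. We
have $-\log(1-s)<s/(1-s)\le\frac43s$ for $0<s\le\frac14$. Thus \eqref{eq:K} and
\eqref{eq:twopoint} give
\[
K<\frac43\sum_{n\ge1}d(d-1)^{n-1}(d-1)^{-2n}=\frac{4d}{3(d-1)(d-2)}\le2 .
\]
This proves \eqref{eq:strict}, and sensitivity follows from
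Theorem~\ref{thm:sens}.
\end{proof}

\begin{remark}
The proof gives $\as\ge d/9$ on $\Z^d$, $d\ge5$. A different choice of $u_n$
does better. For $u_n:=(n+d-1)\big((d-2)n+6-d\big)p_n$ and even $n\ge2$,
\eqref{eq:ratio} gives $u_n-u_{n+2}\ge(d-2)(d-4)(n-1)p_n$. With the first
inequality in \eqref{eq:Kbound}, this yields
\[
\as\ge\frac{2d(d-2)(d-4)}{(d+1)(d+2)},\qquad d\ge5 .
\]
The right-hand side is asymptotic to $2d$ as $d\to\infty$, as is $\as$ itself
\cite[Theorem~1.7]{CS}.
\end{remark}

\section{Analysis of Poisson zoos}\label{sec:zoos}

We will use the following observation several times. For a finite set $S$, the
event $\{C(x)=S\}$ depends only on the animals that meet $S$. Conditioning on it
therefore leaves the law of the animals disjoint from $S$ unchanged. The same is
true for a union of clusters, and for clusters formed from a fixed subfamily of
animals.

\subsection{A sprinkling bound and openness}

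The first lemma holds on every transitive graph. Its conclusion is the bound of
Aizenman and Newman \cite{AN}, which \cite{BDKM} extends to zoos through a
differential inequality. The case $\alpha=0$ is the usual first moment criterion;
compare \cite[Proposition~5.1]{CS} and \cite[Lemma~1.6]{RR}. One union bound
gives both.

\begin{lemma}\label{lem:sprinkle}
Suppose that $0<K<\infty$, $\alpha\ge0$ and $\chi(\alpha)<\infty$. Then
\[
\as\ge\alpha+\frac1{K\chi(\alpha)} .
\]
In particular $\as\ge1/K$, because $\chi(0)=1$.
\end{lemma}

\begin{proof}
Add an independent zoo at level $\varepsilon$ to the zoo at level $\alpha$, and
call its present animals \emph{new}. The symbols $\leftrightarrow$ and $C(\cdot)$
refer to level $\alpha$, where all clusters are almost surely finite. If $\0$ is
joined to $y$ in the combined zoo, there are $k\ge0$, vertices
$x_0=\0,y_0,\dots,x_k,y_k=y$ and new animals $A_1,\dots,A_k$ with
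\[
x_i\leftrightarrow y_i\quad(0\le i\le k),\qquad
y_{i-1},x_i\in A_i\quad(1\le i\le k).
\]
Take $k$ minimal. Then the animals $A_i$ are distinct, and so are the clusters
$C(x_i)$, since a repetition would allow us to shorten the chain. In particular
$x_i\ne y_{i-1}$.

Any $k$ given distinct animals are all new with probability at most
$\prod_i\varepsilon\mu(A_i)$, independently of the zoo at level $\alpha$.
Moreover, for given vertices,
\[
\P_\alpha\big(x_i\leftrightarrow y_i\text{ for all }i,\
C(x_0),\dots,C(x_k)\text{ distinct}\big)
\le\prod_{i=0}^k\P_\alpha(x_i\leftrightarrow y_i).
\]
To see this, condition on $C(x_0),\dots,C(x_{k-1})$. The last connection must use
only animals disjoint from these clusters, so its conditional probability is at
most $\P_\alpha(x_k\leftrightarrow y_k)$. The inequality follows by induction.

Now sum over all chains, working backwards from $y_k$. Each sum over $y_i$
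contributes at most $\chi(\alpha)$. Each sum over $(A_i,x_i)$, with
$A_i\ni y_{i-1}$ and $x_i\in A_i\setminus\{y_{i-1}\}$, contributes at most
$\varepsilon K$. Hence
\[
\chi(\alpha+\varepsilon)\le\sum_{k\ge0}(\varepsilon K)^k\chi(\alpha)^{k+1},
\]
which is finite whenever $\varepsilon K\chi(\alpha)<1$.
\end{proof}

\subsection{Branching exploration and sensitivity on the regular tree}

Let $G=\T_d$, $d\ge3$, rooted at $\0$. For $y\ne\0$, let $e_y$ be the edge from
$y$ to its parent, and let $T_y$ consist of $y$ and its descendants. Write
$C^+(y)$ for the cluster of $y$ formed by the present animals contained in $T_y$.
The law of $|C^+(y)|$ does not depend on $y$.

The constructions in the next two lemmas are those of
\cite[Section~4.2]{BDKM}. We replace the exact boundary formulas proved there
by the inequality \eqref{eq:swap}, an instance of mass transport \cite{Hag}.

\begin{lemma}\label{lem:branch}
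Let $\delta\in(0,1]$. If $d/\delta<\chi(\alpha)\le\infty$, then the
$\delta$-enhanced zoo at level $\alpha$ percolates.
\end{lemma}

\begin{proof}
We may assume that all clusters of the zoo itself are almost surely finite. Fix
$y\ne\0$, and let $b(x)$ be the number of vacant edges at $x$. The
$(d-2)|C(y)|+2$ edges leaving $C(y)$ are vacant, so
$|C(y)|\le\sum_{x\in C(y)}b(x)$. For each $x$, some automorphism exchanges $x$
and $y$. Therefore
\begin{equation}\label{eq:swap}
\begin{aligned}
\chi(\alpha)&\le\sum_x\E_\alpha[b(x);\,x\leftrightarrow y]
=\sum_x\E_\alpha[b(y);\,x\leftrightarrow y]\\
&=d\,\E_\alpha\big[|C(y)|;\,e_y\text{ vacant}\big]\le d\,\E_\alpha|C^+(y)| .
\end{aligned}
\end{equation}
The second line uses the symmetry of the $d$ edges at $y$, and the fact that
$C(y)=C^+(y)$ when $e_y$ is vacant.

Start with one particle at $y$. The offspring of a particle $v$ are those
$w\in T_v\setminus C^+(v)$ whose parent lies in $C^+(v)$ and for which $e_w$ is
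open in the Bernoulli percolation. There are $(d-2)|C^+(v)|+1$ candidates $w$.
Their subtrees $T_w$ are disjoint from one another and from $C^+(v)$. Given
$C^+(v)$ and the offspring of $v$, the animals and Bernoulli edges inside these
subtrees are thus independent and have their original laws. The particles
therefore form a Bienaym\'e--Galton--Watson process. By \eqref{eq:swap}, its
offspring mean, which may be infinite, is at least $\delta\chi(\alpha)/d>1$. It
survives with positive probability, and then the enhanced cluster of $y$ is
infinite. The claim follows by transitivity.
\end{proof}

\begin{lemma}\label{lem:bern}
Let $A$ be an animal with at least one edge. The occupied edges at level
$\varepsilon$ contain a Bernoulli bond percolation with parameter
$1-e^{-\varepsilon\mu(A)}$.
\end{lemma}

\begin{proof}
Choose a leaf $u$ of $A$, and let $w$ be its neighbor in $A$. For $y\ne\0$, let
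$A_y$ be the image of $A$ under an automorphism that sends $w$ to $y$ and $u$ to
the parent of $y$. Then $e_y$ is the unique edge of $A_y$ closest to $\0$, so the
animals $A_y$ are distinct. Declare $e_y$ open when $A_y$ is present.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Lemma~\ref{lem:sprinkle} gives $\as>0$. Since $K>0$, some animal with an edge has
positive weight. At high levels the parameter in Lemma~\ref{lem:bern} then
exceeds the Bernoulli threshold $1/(d-1)$, so $\ac<\infty$.

Let $\alpha\ge0$ satisfy $\alpha>\as-\delta/(dK)$. If
$\chi(\alpha)\le d/\delta$, then Lemma~\ref{lem:sprinkle} gives
$\as\ge\alpha+\delta/(dK)$, a contradiction. Hence $\chi(\alpha)>d/\delta$, and
the $\delta$-enhanced zoo percolates by Lemma~\ref{lem:branch}. Choosing such an
$\alpha$ in $(0,\as)$ proves sensitivity.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of coincidence and exponential tails}\label{sec:rest}

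\begin{proof}[Proof of Theorem~\ref{thm:sharp}~a)]
We argue as in \cite{BDKM}. If $K=0$, both thresholds are infinite. Otherwise,
let $\alpha>\as$ and $\varepsilon>0$, so that $\chi(\alpha)=\infty$. By
Lemma~\ref{lem:bern}, the zoo at level $\alpha+\varepsilon$ contains a
$\delta$-enhanced zoo at level $\alpha$ for some $\delta>0$. It percolates by
Lemma~\ref{lem:branch}. Thus $\ac\le\as$.
\end{proof}

For part b) we use a finite-size criterion of the kind introduced by Hammersley
\cite{Ham}; see also \cite{DCT}. It takes the place of the block exploration in
\cite[Section~4.3]{BDKM}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~b)]
By part a), $\chi(\alpha)<\infty$. For $U\subseteq\Lambda\subseteq V$, let
$C_\Lambda(U)$ consist of $U$ and the vertices joined to $U$ by present animals
contained in $\Lambda$. Let $B_x$ be the ball of radius $R$ around $x$, and put
\[
Y_x:=\sum_{A\not\subseteq B_x}|A|\,N_A\,
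\mathbf 1\{A\text{ meets }C_{B_x}(\{x\})\}.
\]
The law of $Y_x$ does not depend on $x$. In each summand the indicator is
independent of $N_A$, so
\[
\E_\alpha Y_{\0}\le\alpha\sum_v\P_\alpha(\0\leftrightarrow v)
\sum_{A\ni v,\ A\not\subseteq B_{\0}}|A|\,\mu(A).
\]
As $\chi(\alpha)C_*<\infty$, this tends to zero as $R\to\infty$ by dominated
convergence. Fix $R$ with $\E_\alpha Y_{\0}<1$. Bounding $Y_{\0}$ by the sum of
$|A|N_A$ over all animals meeting $B_{\0}$ gives
\[
\E_\alpha e^{\theta Y_{\0}}
\le\exp\Big(\alpha|B_{\0}|\sum_{A\ni\0}\mu(A)e^{\theta|A|}\Big)<\infty .
\]
Hence $\E_\alpha z^{Y_{\0}}<z$ for some $z>1$ close to $1$. Choose $t>0$ with
$e^{t|B_{\0}|}\,\E_\alpha z^{Y_{\0}}\le z$.

We prove by induction on $|\Lambda|$ that, for finite $\Lambda$ and all
$U\subseteq\Lambda$,
\begin{equation}\label{eq:mgf}
\E_\alpha e^{t|C_\Lambda(U)|}\le z^{|U|}.
\end{equation}
This is trivial if $U$ is empty. Otherwise take $x\in U$ and set
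$D:=C_{\Lambda\cap B_x}(\{x\})$. Let $U'$ be the set of vertices of
$\Lambda\setminus D$ that lie in $U$, or in a present animal $A\subseteq\Lambda$
meeting $D$. If such an animal is contained in $B_x$, then it is contained in
$D$. Since $x\in D\subseteq C_{B_x}(\{x\})$, it follows that
$|U'|\le|U|-1+Y_x$. Also,
\[
C_\Lambda(U)\subseteq D\cup C_{\Lambda\setminus D}(U'),
\]
as one sees by cutting a chain of animals from $U$ after its last member that
meets $D$, if there is one. Condition on $D$ and on the animals meeting $D$.
This determines $U'$ and leaves the law of the animals in $\Lambda\setminus D$
unchanged. The induction hypothesis gives
\[
\E_\alpha e^{t|C_\Lambda(U)|}\le e^{t|B_x|}\,\E_\alpha z^{|U'|}
\le z^{|U|-1}e^{t|B_x|}\,\E_\alpha z^{Y_x}\le z^{|U|},
\]
which is \eqref{eq:mgf}. Taking $U=\{\0\}$ and $\Lambda\uparrow V$ yields
$\E_\alpha e^{t|C(\0)|}\le z$, and Markov's inequality finishes the proof.
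\end{proof}

\end{document}
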